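\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newcommand{\cala}{\mathcal A}\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}\newcommand{\calk}{\mathcal K}
\newcommand{\call}{\mathcal L}\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\pcom}{{}^\wedge_p}\newcommand{\nsg}{\trianglelefteq}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
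\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\incl}{\mathrm{incl}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}

\title{A short proof of the finite extension theorem for $p$-local compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

Broto, Levi and Oliver introduced $p$-local compact groups in \cite{BLO3} as algebraic models for the $p$-completed classifying spaces of compact Lie groups and $p$-compact groups. Such a model has three parts: a discrete $p$-toral group $S$, which serves as a Sylow subgroup, a saturated fusion system $\calf$, which records conjugacy among its subgroups, and a centric linking system $\call$. Its classifying space is $|\call|\pcom$. In \cite{BLO}, they showed that every finite loop space has such a model. This rests on the following theorem, of which we give a new and much shorter proof.

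\begin{Th}[{\cite[Theorem A]{BLO}}]\label{ThA}
Let $X\to Y$ be a regular covering with finite covering group $G$. If $X$ is the classifying space of a $p$-local compact group $(\bar S,\bar\calf,\bar\call)$, then $Y\pcom$ is also the classifying space of a $p$-local compact group.
\end{Th}

We begin as in \cite{BLO} and its finite predecessor \cite{O}, by turning the covering into a category $\calt$ whose objects are certain subgroups of a group $S\ge\bar S$. It then remains to show that the fusion system $\calf$ generated by $\calt$ is saturated, and to produce a centric linking system. These two problems take up most of \cite{BLO}, and we treat both differently.

For saturation, \cite{BLO} first develops normalizer subsystems, the bullet construction for unsaturated fusion systems, and a discrete $p$-toral version of the criterion in \cite{BCGLO}. A further induction then verifies the criterion. We need none of this. We realize $\calf$ by a group acting on a tree, so that saturation becomes a Sylow theorem for normalizers in that group. This follows from one argument with a maximal intersection, followed by a Frattini argument (Proposition \ref{good}). The group is of the kind constructed by Leary and Stancu \cite{LS}, and trees were used to prove saturation, under other hypotheses, in \cite{BLO4} and \cite{Sem}. The idea of enlarging a subgroup by means of a normal $p$-subgroup of its automizer comes from \cite{BCGLO} and \cite{O}. For finite $S$, Grazian and Henke \cite{GH} have turned the argument of \cite{O} into a general criterion, whose proof still relies on \cite{BCGLO}.

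For the linking system, \cite{BLO} takes a quotient of part of $\calt$, adds the missing objects one conjugacy class at a time, and compares nerves using higher limits. We define $\call$ on all centric subgroups by one formula, in terms of paths in comma categories. This imitates the linking system of a space \cite[\S7]{BLO2}, with comma categories in place of mapping spaces.

No result of \cite{BLO} is used. For completeness, we recall how loop spaces are handled there.

\begin{Th}[{\cite[Theorem B]{BLO}}]
If $Z$ is path connected and $H_*(\Omega Z;\F_p)$ is finite, then $Z\pcom$ is the classifying space of a $p$-local compact group.
\end{Th}

\begin{proof}
The group $G=\pi_1(Z)$ is finite. The completed universal cover $X=\widetilde Z\pcom$ is the classifying space of a $p$-compact group, and so of a $p$-local compact group \cite[Theorem 10.7]{BLO3}. Apply Theorem \ref{ThA} to $Y=X_{hG}$, which is mod $p$ equivalent to $Z$.
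\end{proof}

Section 1 lists the background we quote. We construct $\calt$ in Section 2, prove saturation in Section 3, and construct $\call$ in Section 4. Section 5 completes the proof of Theorem \ref{ThA}, in the more precise form also given in \cite{BLO}.

\smallskip
\textbf{Notation: } We write ${}^gx=c_g(x)=gxg^{-1}$, and use $<$ for proper inclusion. A $p$-group is a group whose elements all have $p$-power order. Morphism sets in a category $\calc$ are written $\calc(x,y)$, and $\calb G$ is the one-object category of a group $G$. A mod $p$ equivalence is a map inducing an isomorphism on $H_*(-;\F_p)$; such a map becomes a homotopy equivalence after $p$-completion \cite[I.5.5]{BK}.

\section{Background on $p$-local compact groups}

A group $P$ is \emph{discrete $p$-toral} if it has a normal subgroup $P_0\cong(\Z/p^\infty)^r$ of $p$-power index. Its \emph{order} $|P|$ is the pair $(r,|P/P_0|)$, and orders are compared lexicographically. By \cite[\S1]{BLO3}, these groups are artinian and are closed under subgroups and extensions. Moreover, if $P<Q$, then $|P|<|Q|$, $P<N_Q(P)$, and $\Out_Q(P)$ is finite. Since $N_{PB}(P)=PN_B(P)$, it follows that for subgroups of a discrete $p$-toral group,
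\begin{equation}\label{grow}
\text{if $P$ normalizes $B$ and $B\not\le P$, then $N_B(P)\not\le P$.}
\end{equation}
Sylow's theorems hold in any group with a normal discrete $p$-toral subgroup of finite index, as one sees in the finite quotient.

\begin{Defi}
A \emph{fusion system} $\calf$ over a discrete $p$-toral group $S$ is a category of injective homomorphisms between the subgroups of $S$, which contains the conjugations by elements of $S$, and in which each morphism is an isomorphism followed by an inclusion. A subgroup $P$ is \emph{fully normalized} (\emph{fully centralized}) if $|N_S(P)|$ (respectively $|C_S(P)|$) is maximal in its $\calf$-conjugacy class. It is \emph{centric} if $C_S(P')\le P'$ for all its $\calf$-conjugates $P'$. We call $\calf$ \emph{saturated} if the following hold.
\begin{enumerate}[\rm(I)]
\item If $P$ is fully normalized, then it is fully centralized, and $\Out_\calf(P)$ is finite with Sylow $p$-subgroup $\Out_S(P)$.
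\item If $\varphi\in\calf(P,S)$ has fully centralized image, then it extends in $\calf$ to $N_\varphi=\{g\in N_S(P)\mid\varphi c_g\varphi^{-1}\in\Aut_S(\varphi(P))\}$.
\item A homomorphism $\bigcup_nP_n\to S$, where $P_1\le P_2\le\cdots$, lies in $\calf$ if its restriction to each $P_n$ does.
\end{enumerate}
\end{Defi}

Centric subgroups are fully centralized, and their overgroups are centric. They span a full subcategory $\calf^c$.

\begin{Defi}
A \emph{centric linking system} for $\calf$ is a category $\call$ on the centric subgroups, with a functor $\pi\colon\call\to\calf^c$ which is the identity on objects, and morphisms $\delta(s)\in\call(P,Q)$, for $s\in S$ with ${}^sP\le Q$, which are functorial in $s$. They must satisfy:
\begin{enumerate}[\rm(A)]
\item $Z(P)$ acts freely on $\call(P,Q)$ by right composition via $\delta$, and $\pi$ identifies the orbit set with $\calf(P,Q)$;
\item $\pi(\delta(s))=c_s$;
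\item $\psi\,\delta(x)=\delta(\pi(\psi)(x))\,\psi$ for $\psi\in\call(P,Q)$ and $x\in P$.
\end{enumerate}
The morphisms $\iota=\delta(1)$ are the \emph{inclusions}. When $\calf$ is saturated, $(S,\calf,\call)$ is a \emph{$p$-local compact group}.
\end{Defi}

\begin{Prop}[\cite{BLO3}]\label{F-facts}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enuma}
\item Each subgroup is $\calf$-conjugate to a fully normalized one. Each morphism is a composite of restrictions of automorphisms of centric subgroups \textup{(Lemma 1.6, Theorem 3.6)}.
\item If $P\le Q$ are centric and $\varphi,\varphi'\in\calf(Q,S)$ agree on $P$, then $\varphi'=\varphi c_z$ for some $z\in Z(P)$ \textup{(Proposition 2.8)}.
\item There is a monotone idempotent operation $P\mapsto P^\bullet\ge P$, defined in terms of $S$ and $\Aut_\calf(S_0)$, whose values form finitely many $S$-conjugacy classes. Each $\varphi\in\calf(P,Q)$ has a unique extension in $\calf(P^\bullet,Q^\bullet)$ \textup{(Lemma 3.2, Proposition 3.3)}.
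\end{enuma}
\end{Prop}

\begin{Prop}\label{L-facts}
Let $(S,\calf,\call)$ be a $p$-local compact group.
\begin{enuma}
\item Each morphism of $\call$ is a monomorphism and an epimorphism, and is an isomorphism followed by an inclusion.
\item If $P\le P_1$, $\psi\in\call(P,Q)$, and $\pi(\psi)$ extends to an element of $\calf(P_1,Q)$, then $\psi$ extends to an element of $\call(P_1,Q)$.
\item The space $|\call|$ is $p$-good. Let $\cala$ be the monoidal groupoid of self equivalences $\alpha$ of $\call$ which send each $\delta(P)$ onto $\delta(\alpha(P))$, and natural isomorphisms between them. Then the map of monoids $|\cala|\to\Aut(|\call|\pcom)$ is bijective on components, and is $p$-completion on each component.
\end{enuma}
\end{Prop}

For (a) and (b), see \cite[Lemma 1.7, Corollary 1.8]{JLL}. Part (c) is \cite[Proposition 4.4, Theorem 7.1]{BLO3}.

We also use two standard facts about nerves \cite{Q1,Th}. The nerve of a Grothendieck construction is the homotopy colimit of the nerves of its fibres, and for any functor $q\colon\calc\to\cald$,
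\begin{equation}\label{comma}
|\calc|\simeq\hocolim_{d\in\cald\op}|d\dn q|.
\end{equation}
In particular, $|q|$ is a homotopy equivalence if all $d\dn q$, or dually all $q\dn d$, are contractible (Quillen's fibre theorem). Finally, $\cals_p(W)$ denotes the poset of nontrivial $p$-subgroups of a finite group $W$. The fixed poset of any nontrivial $p$-subgroup is contractible, and $\cals_p(W)$ itself is contractible if $O_p(W)\ne1$ \cite{Q2}.

\section{The transporter system of a covering}

From now on, we keep the hypotheses of Theorem \ref{ThA}, and drop $\delta$ from the notation for $\bar\call$. In this section we construct $S$ and $\calt$. The lifting argument in the first proof is that of \cite[\S7]{BLO}.

\begin{Prop}\label{E}
There are a category $\cale\supseteq\bar\call$ with the same objects, and a functor $\theta\colon\cale\to\calb G$, with the following properties.
\begin{enumerate}[\rm(i)]
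\item A morphism $\psi$ lies in $\bar\call$ if and only if $\theta(\psi)=1$.
\item Each object is the source of an isomorphism over any given $g\in G$. Each isomorphism $u\colon R\to R'$ satisfies $uRu^{-1}=R'$.
\item There is a mod $p$ equivalence $|\cale|\to Y$.
\end{enumerate}
\end{Prop}

\begin{proof}
The fibration $X\to Y\to BG$ is classified by a map $BG\to B\Aut(X)$. Let $\cala$ be the groupoid of Proposition \ref{L-facts}(c) for $\bar\call$. Its components have the homotopy type of $BZ$, where $Z$ is the automorphism group of the identity functor. Evaluation at $\bar S$ embeds $Z$ in $Z(\bar S)$, so $Z$ is abelian and discrete $p$-toral, of rank $r$ say. The homotopy fibre of $BZ\to BZ\pcom$ is then $K(\Q_p^r,1)$, and that of $B|\cala|\to B\Aut(X)$ is $K(\Q_p^r,2)$. The classifying map therefore lifts to $B|\cala|$, since the only obstruction lies in $H^3(G;\Q_p^r)=0$.

The Duskin nerve of $\cala$ is a Kan complex which models $B|\cala|$ \cite{Du,BC}, so the lift is represented by a simplicial map from the nerve of $G$. Such a map is the same as a pseudo-action of $G$ on $\bar\call$: objects $\alpha_g$ of $\cala$ with $\alpha_1=\Id$, and associative and unital isomorphisms $\alpha_g\alpha_h\cong\alpha_{gh}$. Let $\cale$ be its Grothendieck construction. Thus a morphism $R\to R'$ is a pair $(g,\chi)$ with $\chi\in\bar\call(\alpha_g(R),R')$, and $\theta(g,\chi)=g$.

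Point (i) is clear. The morphism $(g,\Id)\colon R\to\alpha_g(R)$ is invertible and conjugation by it is given by $\alpha_g$; with axiom (C), this proves (ii). Finally, $|\cale|\simeq|\bar\call|_{hG}$ by \cite{Th}, and this maps to $X_{hG}\simeq Y$ by $p$-completion on fibres. Since $|\bar\call|$ is $p$-good, (iii) follows.
\end{proof}

Set $A=\Aut_\cale(\bar S)$. By (ii), $\theta(A)=G$ and $\bar S\nsg A$. Also, $\bar S$ has finite index prime to $p$ in $\Aut_{\bar\call}(\bar S)$. Fix a Sylow $p$-subgroup $S$ of $A$. It is discrete $p$-toral, and $S\cap\Ker(\theta)=\bar S$. For $P\le S$, write $\bar P=P\cap\bar S$.

\begin{Lem}\label{A-acts}
\begin{enuma}
\item All morphisms of $\cale$ are monomorphisms and epimorphisms.
\item For each $a\in A$ and each object $R$, the subgroup ${}^aR$ is an object, and there is a unique isomorphism $a_R\colon R\to{}^aR$ with $\iota a_R=a\iota$. Each morphism with source $R$ has the form $\chi a_R$ with $\chi$ in $\bar\call$.
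\item Conjugation by $A$ preserves $\bar\calf$, and so commutes with $R\mapsto R^\bullet$.
\end{enuma}
\end{Lem}

\begin{proof}
(a) This holds in $\bar\call$, and by (i) and (ii), any cancellation problem in $\cale$ can be moved into $\bar\call$ by composing with isomorphisms.

(b) Choose an isomorphism $u$ with source $R$ and $\theta(u)=\theta(a)$. Factoring the morphism $a\iota u^{-1}$ of $\bar\call$, we get $a\iota=\iota v$ for an isomorphism $v\colon R\to R'$, unique by (a). For $x\in R$, set $x'=vxv^{-1}\in R'$. Then $x'a\iota=\iota vx=({}^ax)a\iota$, so $x'={}^ax$ by (a). Thus $R'={}^aR$. Given $\psi$, choose $a$ with $\theta(a)=\theta(\psi)$ and set $\chi=\psi a_R^{-1}$.

(c) If $\chi\in\bar\call(R,R')$, then $a_{R'}\chi a_R^{-1}$ lies in $\bar\call$, and it covers $c_a\pi(\chi)c_a^{-1}$ by axiom (C). Now apply Proposition \ref{F-facts}(a,c).
\end{proof}

When $s\in S$ and ${}^sR\le R'$, we write $s$ also for $\iota s_R\in\cale(R,R')$. By (a), this respects composition, and distinct elements give distinct morphisms.

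\begin{Defi}
Let $\calh$ be the set of all $P\le S$ such that $\bar P$ is $\bar\calf$-centric. Let $\calt$ be the category with object set $\calh$ and
\[ \calt(P,Q)=\{\psi\in\cale(\bar P,\bar Q)\mid\psi P\subseteq Q\psi\}. \]
For $\psi\in\calt(P,Q)$, define $\pi(\psi)\colon P\to Q$ by $\psi x=\pi(\psi)(x)\psi$. Set $E(P)=\Ker[\pi\colon\Aut_\calt(P)\to\Aut(P)]$.
\end{Defi}

By Lemma \ref{A-acts}(a), $\pi(\psi)$ is a well defined injective homomorphism, and restrictions and extensions in $\calt$ are unique when they exist. Each $s\in S$ with ${}^sP\le Q$ lies in $\calt(P,Q)$, and $\pi(s)=c_s$. The full subcategory on the subgroups of $\bar S$ is $\cale$.

For any $P\le S$, set $P^\bullet=P\cdot(\bar P)^\bullet$. This is a subgroup by Lemma \ref{A-acts}(c), and it meets $\bar S$ in $(\bar P)^\bullet$. The operation is monotone and idempotent. Call $P$ \emph{closed} if $P=P^\bullet$. Since $[P:\bar P]\le|G|$,
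\begin{equation}\label{finite}
\text{the closed subgroups of $S$ have only finitely many orders.}
\end{equation}

\begin{Lem}\label{T}
Let $\psi\in\calt(P,Q)$ and $\varphi=\pi(\psi)$.
\begin{enuma}
\item The morphism $\psi$ is an isomorphism $P\to\varphi(P)$ in $\calt$ followed by an inclusion. Any $\psi'\in\calt(P,Q)$ with $\pi(\psi')=\varphi$ lies in $\psi E(P)$.
\item It extends to $P^\bullet\to Q^\bullet$. If $P$ is closed, then $\varphi(D^\bullet)=\varphi(D)^\bullet$ for all $D\le P$.
\item If $P\nsg P_1\le S$ and $\psi P_1\subseteq Q\psi$, then $\psi$ extends to $P_1\to Q$.
\item The group $\Aut_\calt(P)/P$ is finite. For each $p$-subgroup $K$ of $\Aut_\calt(P)$ containing $P$, there is an isomorphism $u\colon P\to P'$ in $\calt$ with $uKu^{-1}\le N_S(P')$.
\end{enuma}
\end{Lem}

\begin{proof}
Write $\psi=\chi a_{\bar P}$ with $\chi$ in $\bar\call$, so that $\varphi|_{\bar P}=\pi(\chi)c_a$.

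(a) Factoring $\chi$ gives $\psi=\iota u$, with $u\colon\bar P\to\varphi(\bar P)$ invertible in $\cale$. Applying $\theta$ to $\psi x=\varphi(x)\psi$ shows that $\varphi(\bar P)=\varphi(P)\cap\bar S$, and cancelling $\iota$ shows that $u$ is an isomorphism $P\to\varphi(P)$ in $\calt$. If likewise $\psi'=\iota u'$, then $u^{-1}u'\in E(P)$.

(b,c) In (b), put $P_1=P^\bullet$ and replace $Q$ by $Q^\bullet$. In both cases $\pi(\chi)$ extends in $\bar\calf$ to a morphism ${}^a\bar P_1\to\bar Q$. In (b) this is Proposition \ref{F-facts}(c). In (c), applying $\theta$ gives $\chi\cdot{}^a\bar P_1\subseteq\bar Q\chi$, so axiom (II) gives an extension, with image in $\bar Q\,C_{\bar S}(\varphi(\bar P))=\bar Q$. By Proposition \ref{L-facts}(b), $\psi$ extends to some $\psi_1\in\cale(\bar P_1,\bar Q)$. Since inclusions are epimorphisms, each relation $\psi x=y\psi$ with $x\in P_1$ and $y\in Q$ implies $\psi_1x=y\psi_1$. As $\psi_1\bar P_1\subseteq\bar Q\psi_1$ automatically, $\psi_1\in\calt(P_1,Q)$. The second claim in (b) holds because $c_a$ and $\pi(\chi)$ both commute with $(-)^\bullet$.

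(d) For each object $R$ of $\cale$, the normal subgroup $R$ of $\Aut_\cale(R)$ has finite index; this gives the first claim. By (a), it remains to find, for each $p$-subgroup $K\le\Aut_\cale(R)$, some $\eta\in\cale(R,\bar S)$ with $\eta K\subseteq S\eta$. For $R=\bar S$, this is Sylow's theorem in $A$.

If $R<\bar S$, we may assume that $R$ is fully normalized in $\bar\calf$, so that $N=N_{\bar S}(R)$ is a Sylow subgroup of $\Aut_{\bar\call}(R)$. After enlarging and conjugating $K$, we may assume $K\ge N$. Then $N=K\cap\Aut_{\bar\call}(R)\nsg K$. By (c) and (b), the elements of $K$ extend uniquely to automorphisms of $N^\bullet$. So it suffices to solve the problem for the closed subgroup $N^\bullet$, whose order exceeds $|R|$. By \eqref{finite}, this process ends at $\bar S$.
\end{proof}

\section{A Sylow theorem for normalizers}

In this section we define $\calf$ and prove that it is saturated. Let $\calt^\bullet\subseteq\calt$ be the full subcategory of closed objects. Form the HNN extension
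\[ \Gamma=\bigl\langle\,S,\ t_\psi\ \big|\ t_\psi xt_\psi^{-1}=\pi(\psi)(x)\text{ for }x\in P\,\bigr\rangle, \]
with one stable letter for each isomorphism $\psi\colon P\to P'$ in $\calt^\bullet$. By Bass--Serre theory \cite{Se}, $\Gamma$ acts on a tree $T$, transitively on vertices. The group $S$ is the stabilizer of a vertex $v_0$, and each edge stabilizer is conjugate to an object of $\calt^\bullet$. Extend $\theta|_S$ to $\Gamma$ by setting $\theta(t_\psi)=\theta(\psi)$, and let $\bar\Gamma$ be its kernel.

Let $\calf$ be the fusion system over $S$ whose morphisms are the conjugations by elements of $\Gamma$.

\begin{Lem}\label{Gamma}
\begin{enuma}
\item If $g\in\Gamma$ and $P,{}^gP\le S$, then ${}^g(P^\bullet)=({}^gP)^\bullet$.
\item The set $\calh$ is invariant under $\calf$-conjugacy, and $\calf(P,Q)=\pi(\calt(P,Q))$ for $P,Q\in\calh$. Also, $\bar\calf\subseteq\calf$.
\end{enuma}
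\end{Lem}

\begin{proof}
If $P,{}^gP\le S$, then $P$ fixes the path from $v_0$ to $g^{-1}v_0$. This path writes $g$ as a word in elements of $S$ and letters $t_\psi^{\pm1}$, such that each $t_\psi^{\pm1}$ is applied to a conjugate of $P$ lying in the source of $\psi^{\pm1}$. So each letter acts as $\pi(\psi)$ for an isomorphism $\psi$ of $\calt^\bullet$ whose source contains the current conjugate of $P$, and hence its closure. Lemma \ref{T}(a,b) now gives (a), the invariance of $\calh$, and $\calf(P,Q)\subseteq\pi(\calt(P,Q))$. Conversely, each morphism of $\calt$ is a restriction of an isomorphism of $\calt^\bullet$, by the same lemma. Finally, $\bar\calf\subseteq\calf$ by Proposition \ref{F-facts}(a).
\end{proof}

A subgroup of $\Gamma$ is \emph{elliptic} if it fixes a vertex, that is, if it is conjugate to a subgroup of $S$. For elliptic $P$, set $\bar P=P\cap\bar\Gamma$, and write $N(P)$ and $C(P)$ for its normalizer and centralizer in $\Gamma$. By Lemma \ref{Gamma}(a), we can define $P^\bullet$ by conjugating $P$ into $S$. Then $N(P)\le N(P^\bullet)$, and $P^\bullet$ has the same fixed subtree $T^P$ as $P$. An elliptic subgroup $Q\le N(P)$ fixes a vertex of $T^P$, namely the one nearest to a given vertex of $T^Q$. In particular, $PQ$ is elliptic.

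Call $P$ \emph{large} if it is conjugate to a member of $\calh$. This depends only on $\bar P$, and all edge stabilizers are large.

\begin{Defi}
Let $C\nsg H\le\Gamma$. An elliptic subgroup $V\le H$ is \emph{$C$-Sylow} in $H$ if $[H:VC]$ is finite and prime to $p$, and each elliptic subgroup of $VC$ is $C$-conjugate to a subgroup of $V$. An elliptic subgroup $P$ is \emph{good} if $N(P)$ has a $C(P)$-Sylow subgroup.
\end{Defi}

\begin{Lem}\label{Sylow}
Let $V$ be $C$-Sylow in $H$.
\begin{enuma}
\item Each elliptic subgroup of $H$ lies in an $H$-conjugate of $V$. Each normal $p$-subgroup of $H/C$ lies in $VC/C$.
\item If $C\le C'\nsg K\le H$, then $K$ has a $C'$-Sylow subgroup.
\end{enuma}
\end{Lem}

\begin{proof}
Part (a) holds since a $p$-group acting on the set $H/VC$ has a fixed point. For (b), $K$ has an orbit on $H/VC$ of size prime to $p$, and after conjugating $V$ we may assume that it is the orbit of the trivial coset. The stabilizer is $(K\cap V)C$, so $V'=K\cap V$ is $C$-Sylow in $K$. By (a), applied in $C'V'$, it is also $C'$-Sylow.
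\end{proof}

Applying (b) with $C(Q)\nsg N(Q)$ in place of $C\nsg H$ gives the following, for elliptic subgroups $P\le Q$:
\begin{equation}\label{down}
\text{if $Q$ is good, then $H=N(P)\cap N(Q)$ has a $C_H(P)$-Sylow subgroup.}
\end{equation}
In particular, $P$ is good if $P^\bullet$ is.

\begin{Lem}\label{large}
Large subgroups are good.
\end{Lem}

\begin{proof}
By Lemma \ref{T}(d), we may take $P\in\calh$ such that $V=N_S(P)$ is a Sylow subgroup of $\Aut_\calt(P)$. Since $N(P)/C(P)\cong\Aut_\calt(P)/E(P)$, the index of $VC(P)$ in $N(P)$ is finite and prime to $p$.

Let $Q\le VC(P)$ be elliptic. We may assume $Q\ge P$. Choose $g$ with ${}^gQ\le S$, and lift $c_g^{-1}$ to an isomorphism $\psi\colon{}^gP\to P$ in $\calt$. Then $\psi({}^gQ)\psi^{-1}$ is a $p$-subgroup of $VE(P)$. By Sylow's theorem in that group, we can change $\psi$ by an element of $E(P)$ so that $\psi({}^gQ)\psi^{-1}\le V$. Then $\psi$ extends to a morphism ${}^gQ\to V$ by Lemma \ref{T}(c). This covers $c_h$ for some $h\in\Gamma$, and $hg\in C(P)$ conjugates $Q$ into $V$.
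\end{proof}

For elliptic $P$, let $M(P)\nsg N(P)$ be the subgroup of elements which act trivially on $\bar P$ and on $P/\bar P$.

\begin{Lem}\label{M}
The quotient $M(P)/C(P)$ is a $p$-group. If $P$ is not large, and either $P=\bar P$ or $\bar P$ is good, then $M(P)\cap\bar\Gamma$ has an elliptic subgroup $B\not\le P$.
\end{Lem}

\begin{proof}
If $g\in M(P)$ and $x\in P$, then ${}^gx=xy$ with $y\in\bar P$, and $g^n$ sends $x$ to $xy^n$. Since $P/\bar P$ is finite, some $p$-power of $g$ centralizes $P$.

Now let $P\le S$ with $\bar P$ not $\bar\calf$-centric. As $\bar\calf\subseteq\calf$, there is an elliptic subgroup $B_0\le C_{\bar\Gamma}(\bar P)$ with $B_0\not\le\bar P$. If $P=\bar P$, take $B=B_0$. If $\bar P$ is good, choose a $C(\bar P)$-Sylow subgroup $V\ge P$ of $N(\bar P)$. Then $B_1=V\cap C_{\bar\Gamma}(\bar P)$ is normal in $V$ and contains an $N(\bar P)$-conjugate of $B_0$, so $B_1\not\le P$. By \eqref{grow}, $B=N_{B_1}(P)\not\le P$. Finally, $B\le M(P)$, since $B$ centralizes $\bar P$ and $[B,P]\le P\cap\bar\Gamma$.
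\end{proof}

We now come to the main point of the paper.

\begin{Prop}\label{good}
Every elliptic subgroup of $\Gamma$ is good.
\end{Prop}

\begin{proof}
Otherwise, by \eqref{finite} and \eqref{down}, we can choose a closed counterexample $P$ with $|\bar P|$ maximal. Then every elliptic $Q$ with $\bar Q>\bar P$ is good. If $\bar P$ is not good, replace $P$ by $\bar P$. By Lemma \ref{large}, $P$ is not large, so Lemma \ref{M} provides a subgroup $B$. Write $N=N(P)$, $C=C(P)$ and $M=M(P)$.

Each elliptic subgroup of $N$ lies in the stabilizer $N_v\le N$ of some vertex $v\in T^P$. Any intersection $Q$ of such stabilizers satisfies $Q=N\cap Q^\bullet$. So by \eqref{finite}, these intersections satisfy the ascending chain condition. In particular, each elliptic subgroup of $N$ lies in a maximal one, and the maximal ones have the form $N_v$ and contain $P$. For maximal elliptic subgroups $U,U'\le N$, write
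\[ U\sim U'\quad\text{if $U\cap M$ and $U'\cap M$ are $C$-conjugate.} \]

\step1 We show that $U\sim U'$ whenever $Q=U\cap U'$ satisfies $\bar Q>\bar P$. Take a counterexample with $Q$ maximal. Then $Q<U$, and $Q$ is good. Set $H=N\cap N(Q)$ and $C_H=C\cap H$. By \eqref{down}, $H$ has a $C_H$-Sylow subgroup $V$, which we can choose to contain $N_U(Q)$. Let $U_1\ge V$ be a maximal elliptic subgroup of $N$. Since $U\cap U_1\ge N_U(Q)>Q$, we have $U_1\sim U$.

As $M/C$ is a $p$-group, $H\cap M\le VC_H$ by Lemma \ref{Sylow}(a). So some $c\in C_H$ conjugates $J=N_{U'\cap M}(Q)$ into $V$. Now $U_1\not\sim{}^cU'$, and $U_1\cap{}^cU'$ contains both $Q$ and ${}^cJ$. By the maximality of $Q$, we get ${}^cJ\le Q$, and hence $J\le Q$. Then $U'\cap M\le Q$ by \eqref{grow}. By symmetry, $U\cap M\le Q$. So $U\cap M=Q\cap M=U'\cap M$, a contradiction.

\step2 We show that $U\sim U'$ in all cases. For each vertex $v\in T^P$, choose a maximal elliptic subgroup $U_v\ge N_v$ of $N$. Every maximal one occurs in this way. Let $v,w\in T^P$ be joined by an edge with stabilizer $D$. Then $D$ is large and contains $P$, so $\bar D>\bar P$. By \eqref{grow}, $N_{\bar D}(P)>\bar P$. This group lies in $U_v\cap U_w$, so $U_v\sim U_w$ by Step 1. The claim follows because $T^P$ is connected.

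\step3 Choose a maximal elliptic subgroup $U\ge B$ of $N$, and set $Q=P(U\cap M)$. Then $\bar Q>\bar P$, so $Q$ is good. Set $H=N\cap N(Q)$ and $C_H=C\cap H$, and let $V$ be $C_H$-Sylow in $H$. By Step 2, all $N$-conjugates of $Q$ are $C$-conjugate, so $N=CH$. Hence $[N:VC]=[H:VC_H]$ is finite and prime to $p$.

An elliptic subgroup of $VC$ lies in some maximal $U'$, and so normalizes $P(U'\cap M)$, which is $C$-conjugate to $Q$. It is therefore $C$-conjugate into $H\cap VC=VC_H$, and then into $V$. Thus $V$ is $C$-Sylow in $N$, contrary to the choice of $P$.
\end{proof}

\begin{Thm}\label{sat}
The fusion system $\calf$ is saturated. If $P\notin\calh$ is $\calf$-centric, then $O_p(\Out_\calf(P))\ne1$.
\end{Thm}

\begin{proof}
(I) Let $P$ be fully normalized, and let $V\ge N_S(P)$ be $C(P)$-Sylow in $N(P)$. Conjugating $V$ into $S$ embeds it in the normalizer of an $\calf$-conjugate of $P$, so $V=N_S(P)$. Hence $\Out_S(P)$, which is finite, has finite index prime to $p$ in $\Out_\calf(P)$. Each elliptic subgroup of $C(P)$ is conjugate into $V\cap C(P)=C_S(P)$, so $P$ is fully centralized.

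(II) Let $\varphi=c_g$ have fully centralized image $P$. By Lemma \ref{Sylow}, $K=N_S(P)C(P)$ has a $C(P)$-Sylow subgroup $V\ge N_S(P)$. Conjugating $V$ into $S$ shows that $|C_V(P)|\le|C_S(P)|$, so $V=N_S(P)C_V(P)=N_S(P)$. Since ${}^gN_\varphi\le K=VC(P)$, some $z\in C(P)$ conjugates ${}^gN_\varphi$ into $S$. Then $c_{zg}$ is the required extension.

(III) Let $\varphi$ be defined on $P=\bigcup_nP_n$, with $\varphi|_{P_n}=c_{g_n}$. By \eqref{finite}, we may assume that $D=P_n^\bullet$ is independent of $n$. Then $C(D)\le C(P_n)\le N(D)$, and $N(D)/C(D)$ is artinian because $D$ is good. So $C(P_n)=C(P)$ for some $n$. For $m\ge n$ we get $g_n^{-1}g_m\in C(P)$, and hence $\varphi=c_{g_n}$.

Finally, let $P\notin\calh$ be centric, and take $B$ as in Lemma \ref{M}. Since $PB$ is elliptic, $C_{PB}(P)\le P$. So $B$ has nontrivial image in $\Out_\calf(P)$, and this lies in the image of $M(P)$, which is a normal $p$-subgroup.
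\end{proof}

\section{The centric linking system}

Let $\calt^c\subseteq\calt^\bullet$ be the full subcategory of closed objects which are $\calf$-centric. We first compare $\calt^c$ with $\cale$, and then build $\call$ from it. The comparison is the usual way of discarding noncentric subgroups (see \cite{Dw}, \cite{OV} and \cite[Appendix]{BLO}). It depends on the following known lemma (see \cite{Dw} and \cite[Proposition 6.1]{JMO}), whose proof we include.

\begin{Lem}\label{ample}
Let $W$ be a finite group, and $M$ an $\F_pW$-module on which some element of order $p$ acts trivially. Set $\Delta=|\cals_p(W)|$. Then $H^*(W;M)\to H^*(\Delta_{hW};M)$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $D$ be the augmented chain complex of $\Delta$ over $\F_p$, and let $U$ be a Sylow $p$-subgroup of $W$. We must show that each $\xi\in\Ext^n_W(D,M)$ is zero. The union of the $\Delta^K$ for $1\ne K\le U$ is acyclic, since these sets are contractible and closed under intersection. So $D$ is quasi-isomorphic over $U$ to a quotient which is a bounded complex of free modules. Hence $\xi|_U$ is represented by a cocycle $\tr_1^Uf$, for some linear map $f\colon D_n\to M$, and $[W:U]\xi$ is represented by $\tr_1^Wf\colon\sigma\mapsto\sum_wwf(w^{-1}\sigma)$.

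Let $W_0$ be the kernel of the action on $M$. For each $p$-subgroup $K\le W$, we have $|C_{W_0}(K)|\equiv|W_0|\equiv0$ mod $p$. So each simplex $\sigma$, including the empty one, is fixed by a subgroup of order $p$ in $W_0$. The terms of the sum are constant on the cosets of that subgroup, and so the sum is zero.
\end{proof}

\begin{Prop}\label{prune}
The inclusions $|\cale|\subseteq|\calt|\supseteq|\calt^c|$ are mod $p$ equivalences.
\end{Prop}

\begin{proof}
The inclusions of $\cale$ and $\calt^\bullet$ in $\calt$ have adjoints $P\mapsto\bar P$ and $P\mapsto P^\bullet$, and so are homotopy equivalences. By \eqref{finite}, we pass from $\calt^\bullet$ to $\calt^c$ in finitely many steps $\calk\supset\calk'$, each of which deletes the noncentric objects of least order. In $\calk$, each morphism to a deleted object is invertible. So $|\calk|$ is obtained from $|\calk'|$ by attaching, for each isomorphism class of deleted objects $P$, the mapping cylinder of
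\begin{equation}\label{link}
|P\dn\calk'|_{h\Aut_\calt(P)}\longrightarrow B\Aut_\calt(P).
\end{equation}
It suffices to show that these maps are mod $p$ equivalences.

Set $W=\Aut_\calt(P)/P$. The objects of $P\dn\calk'$ are the noninvertible morphisms $\psi\colon P\to Q$ in $\calt^\bullet$. Define an equivariant functor $\nu\colon P\dn\calk'\to\cals_p(W)$ by
\[ \nu(\psi)=\{a\in\Aut_\calt(P)\mid\psi a\in Q\psi\}/P\ \cong\ N_Q(P')/P'\ne1, \]
where $P'=\pi(\psi)(P)$. Fix $K\in\cals_p(W)$. By Lemma \ref{T}(d), we may assume that $K=P_1/P$ with $P_1\le N_S(P)$. By Lemma \ref{T}(b,c), $\nu(\psi)\ge K$ exactly when $\psi$ extends to $P_1^\bullet$. So the inclusion $P\to P_1^\bullet$ is an initial object of $K\dn\nu$, and $\nu$ is a homotopy equivalence.

Now choose $P$ in its class so that $C_S(P)\not\le P$. Then $W$ has an element of order $p$ which acts trivially on $H^*(P;\F_p)$. The Serre spectral sequences for the fibre $BP$, together with Lemma \ref{ample}, show that \eqref{link} is a mod $p$ equivalence.
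\end{proof}

For each $\calf$-centric $P$, let $\calc_P=P\dn\pi$ be the comma category of $\pi\colon\calt^c\to\calf^c$. Its objects are the pairs $(Q,\varphi)$ with $Q$ in $\calt^c$ and $\varphi\in\calf(P,Q)$. A morphism $(Q,\varphi)\to(Q',\varphi')$ is an element $\psi\in\calt(Q,Q')$ with $\pi(\psi)\varphi=\varphi'$. Each $\alpha\in\calf^c(P,P')$ induces a functor $\alpha^*\colon\calc_{P'}\to\calc_P$.

Let $\cald_P$ be the set of objects of $\calc_P$, preordered by setting $x\le y$ when there is a morphism $x\to y$. By Lemma \ref{Gamma}(b), $(Q,\varphi)\le(Q',\varphi')$ if and only if $\varphi'=\chi\varphi$ for some $\chi\in\calf(Q,Q')$.

\begin{Lem}\label{contract}
For each $\calf$-centric $P$, the nerve of $\cald_P$ is contractible.
\end{Lem}

\begin{proof}
Let $P\le P_1$. If $(Q,\varphi),(Q',\varphi')\in\cald_{P_1}$, and $\varphi'$ and $\chi\varphi$ agree on $P$, then $\varphi'=\chi c_{\varphi(z)}\varphi$ for some $z\in Z(P)$, by Proposition \ref{F-facts}(b). So restriction is an equivalence from $\cald_{P_1}$ to the set of those $(Q,\varphi)\in\cald_P$ for which $\varphi$ extends in $\calf$ to $P_1\to Q$. In particular, $\cald_{P^\bullet}\simeq\cald_P$ by Lemma \ref{Gamma}(a). We may thus assume that $P$ is closed, and use downward induction on $|P|$.

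If $P\in\calh$, then $(P,\Id)$ is a least element. Otherwise $\varphi(P)<Q$ for all $(Q,\varphi)$, and we have an order preserving map
\[ \nu\colon\cald_P\to\cals_p(\Out_\calf(P)),\qquad\nu(Q,\varphi)=\varphi^{-1}\Out_Q(\varphi(P))\varphi. \]
Its target is contractible by Theorem \ref{sat}. Fix $K$ in the target. By axiom (I), we may assume that $K=\Out_{P_1}(P)$ with $P<P_1\le N_S(P)$. By axiom (II), and since $\varphi(P)$ is centric, $\nu(Q,\varphi)\ge K$ exactly when $\varphi$ extends to $P_1\to Q$. So $K\dn\nu\simeq\cald_{P_1}\simeq\cald_{P_1^\bullet}$ is contractible by induction, and $\nu$ is a homotopy equivalence.
\end{proof}

Each object $x=(Q,\varphi)$ of $\calc_P$ gives a functor $j_x\colon\calb Z(P)\to\calc_P$, which sends $z$ to $\varphi(z)\in\Aut_\calt(Q)$. By the definition of $\pi$, each morphism $x\to y$ is a natural transformation from $j_x$ to $j_y$.

\begin{Lem}\label{homology}
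Each $j_x$ induces an isomorphism on $H_*(-;\Z_{(p)})$.
\end{Lem}

\begin{proof}
Let $q\colon\calc_P\to\cald_P$ be the projection, so that $x\dn q$ is the full subcategory on the objects $y\ge x$. By Proposition \ref{F-facts}(b) and Lemma \ref{T}(a), any two morphisms from $x=(Q,\varphi)$ to $y$ differ by a unique element of $\varphi(Z(P))E(Q)$. So this group is $\Aut(x)$, and $\calb\Aut(x)\to x\dn q$ is a homotopy equivalence by the fibre theorem.

By Lemma \ref{T}(d) and since $Q$ is centric, $Z(Q)$ is a Sylow subgroup of $E(Q)$. Also, $Z(Q)\le\varphi(Z(P))$. So the central subgroup $\varphi(Z(P))$ of $\Aut(x)$ has finite index prime to $p$, and $j_x\colon\calb Z(P)\to x\dn q$ is a $\Z_{(p)}$-homology isomorphism. The natural transformations $j_x\to j_y$ show that these isomorphisms identify $x\mapsto H_*(x\dn q;\Z_{(p)})$ with a constant functor. By Lemma \ref{contract}, the homology spectral sequence of \eqref{comma} is concentrated in its edge, and the lemma follows.
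\end{proof}

Let $\Pi_P$ be the quotient of the fundamental groupoid of $\calc_P$ in which two paths with the same endpoints are identified when their difference vanishes in $H_1(|\calc_P|;\Z_{(p)})$. This is functorial in $P$. By Lemma \ref{homology}, $\Pi_P$ is connected, $j_x$ identifies each of its vertex groups with $Z(P)$, and $|\calc_P|\to|\Pi_P|$ is a mod $p$ equivalence.

\begin{Defi}
Set $x_P=(S,\incl)\in\calc_P$. Let $\call$ be the category on the $\calf$-centric subgroups with
\[ \call(P,Q)=\{(\alpha,\gamma)\mid\alpha\in\calf(P,Q),\ \gamma\in\Pi_P(x_P,\alpha^*x_Q)\} \]
and $(\alpha',\gamma')(\alpha,\gamma)=(\alpha'\alpha,\alpha^*(\gamma')\gamma)$. Set $\pi(\alpha,\gamma)=\alpha$ and $\delta(s)=(c_s,s)$, where $s\in\Aut_\calt(S)$ is regarded as a morphism from $(S,\incl)$ to $(S,c_s)$.
\end{Defi}

\begin{Thm}\label{link-sys}
The category $\call$ is a centric linking system for $\calf$, and $|\call|\pcom\simeq|\calt^c|\pcom$.
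\end{Thm}

\begin{proof}
Clearly $\delta$ and $\pi$ are functors and (B) holds. Axiom (A) says that each $\Pi_P$ is connected with vertex group $Z(P)$. For $g\in P$, the morphisms $\varphi(g)\colon(Q,\varphi)\to(Q,\varphi c_g)$ form a natural transformation from the identity of $\calc_P$ to $c_g^*$. Its naturality along a path $\gamma\colon x_P\to\alpha^*x_Q$ says that $c_g^*(\gamma)\,g=\alpha(g)\,\gamma$. This is the identity $(\alpha,\gamma)\delta(g)=\delta(\alpha(g))(\alpha,\gamma)$, which is axiom (C).

By definition, $\call$ is the full subcategory on the objects $(P,x_P)$ in the Grothendieck construction of $P\mapsto\Pi_P$. Since each $\Pi_P$ is connected, it is equivalent to the whole construction. So \eqref{comma} gives a mod $p$ equivalence
\[ |\calt^c|\simeq\hocolim_{P\in(\calf^c)\op}|\calc_P|\longrightarrow\hocolim_{P\in(\calf^c)\op}|\Pi_P|\simeq|\call|. \qedhere \]
\end{proof}

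\section{The proof of Theorem A}

The following statement contains Theorem \ref{ThA}. Its second part recovers the additional information in \cite[Theorem 7.3]{BLO}. Transporter systems and their normal subsystems are defined in the appendix of that paper.

\begin{Thm}
The triple $(S,\calf,\call)$ is a $p$-local compact group, and $|\call|\pcom\simeq Y\pcom$. Moreover, $\calt$ is a transporter system for $\calf$, with $\bar\call\nsg\calt$ and $\Aut_\calt(\bar S)/\Aut_{\bar\call}(\bar S)\cong G$. On the $\calf$-centric members of $\calh$, the category $\call$ is the quotient of $\calt$ by the $p'$-parts of the groups $E(P)$.
\end{Thm}

\begin{proof}
The triple is a $p$-local compact group by Theorems \ref{sat} and \ref{link-sys}. By Theorem \ref{link-sys} and Propositions \ref{prune} and \ref{E},
\[ |\call|\pcom\simeq|\calt^c|\pcom\simeq|\calt|\pcom\simeq|\cale|\pcom\simeq Y\pcom. \]
This proves Theorem \ref{ThA}.

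Among the transporter axioms, (A1), (B) and (C) hold by construction, and (A2) follows from Lemmas \ref{A-acts}(a), \ref{T}(a) and \ref{Gamma}(b). Axioms (I) and (II) are Lemma \ref{T}(d) and (c). For (III), take compatible morphisms $\psi_n\colon P_n\to S$ on an ascending chain. For large $n$, the subgroup $P_n^\bullet$ and the extension of $\psi_n$ to it are independent of $n$, and we restrict that extension to $\bigcup_nP_n$.

The subgroup $\bar S=S\cap\bar\Gamma$ is strongly closed in $\calf$. The other conditions for $\bar\call\nsg\calt$ follow from Lemma \ref{A-acts}(b) and Proposition \ref{E}(i), and $A/\Aut_{\bar\call}(\bar S)\cong G$ via $\theta$.

Finally, for centric $P,Q\in\calh$, send $\psi\in\calt(P,Q)$ to $(\pi(\psi),\iota\psi^\bullet\iota^{-1})\in\call(P,Q)$. Here $\psi^\bullet\colon P^\bullet\to Q^\bullet$ extends $\psi$, and $\iota^{-1}$ is taken in $\Pi_P$. This is a functor over $\calf$, and it retracts $E(P)$ onto its central Sylow subgroup $Z(P)$. The last statement follows.
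\end{proof}

\end{document}
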